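\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
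\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\CS}{CS}

\begin{document}

\title[Prescribed torsion homology of isospectral manifolds]{Prescribed torsion homology and regulators of isospectral hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any finitely many finite abelian groups occur as the torsion subgroups of the first homology of a family of strongly isospectral closed hyperbolic $3$-manifolds. If a common finite summand is allowed, then the Betti number can be prescribed too, subject only to the condition that the Cheeger--M\"uller Theorem imposes on rational homology spheres. The manifolds come from Sunada's construction over an orbifold. Over a manifold the result is false: we find a congruence modulo $4$ between the orders of the torsion subgroups, and we determine which lists of groups of even order occur. We also show that every positive rational number is a quotient of squared regulators, and we give a formula for regulator quotients in $G$-relations that is valid at all primes.
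\end{abstract}

\maketitle

\section{Introduction}\noindent
The natural self-adjoint elliptic operators on a closed Riemannian manifold, such as the Laplacians on differential forms, have discrete spectra. Manifolds on which each of these operators has the same spectrum are called \emph{strongly isospectral}. The kernels of the Laplacians give the Betti numbers, so for homology groups Kac's problem \cite{Kac} comes down to the following.

\begin{question}\label{q:main}
What relations hold between the torsion subgroups in the integral homology of strongly isospectral manifolds?
\end{question}

The main source of examples is Sunada's construction \cite{Sunada}, which we use in the form given in \cite{Berard}. Let $G$ be a finite group. A formal sum $\sum_j n_jU_j$ of subgroups is a \emph{$G$-relation} if the virtual representation $\sum_j n_j\Q[G/U_j]$ vanishes. We call $(G;U_1,\dots,U_n)$ a \emph{Gassmann family} if all the differences $U_i-U_j$ are $G$-relations. Suppose that $G$ then acts by orientation preserving isometries on a closed manifold $X$, and that the $U_j$ act freely. An eigenspace of a natural operator on $M_j=X/U_j$ is the space of $U_j$-invariants in the corresponding eigenspace on $X$, so the $M_j$ are strongly isospectral. We say that they form a \emph{Sunada family}, and that the family is \emph{unramified} if all of $G$ acts freely.

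For strongly isospectral closed oriented $3$-manifolds $M_1$ and $M_2$, the Cheeger--M\"uller Theorem \cite{Cheeger,Mueller} gives
\begin{equation}\label{eq:CM}
\frac{\#H_1(M_1,\Z)_{\tors}}{\#H_1(M_2,\Z)_{\tors}}=\frac{\Reg_1(M_1)^2}{\Reg_1(M_2)^2},
\end{equation}
where $\Reg_i(M)$ is the covolume of the image of $H_i(M,\Z)$ in the dual of the space of harmonic $i$-forms. Bartel and Page \cite{BP1} related the right hand side, for unramified Sunada families, to the $G$-module structure of the homology of $X$. By a computer search they found, for every prime $p\le 71$, strongly isospectral hyperbolic $3$-manifolds whose $p$-primary torsion subgroups have different orders. They conjectured that such pairs exist for all $p$, and proved this in \cite{BP2}, where they showed that the set of primes at which the torsion differs can be any finite set. That argument controls the parity of the $p$-adic valuation of \eqref{eq:CM}, but not the groups themselves. Related work concerns Vign\'eras orbifolds \cite{BP3} and rational cohomology rings \cite{Tenie}.

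Our main result answers Question \ref{q:main} for hyperbolic $3$-manifolds: there are no relations at all.

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_n$ be finite abelian groups. Then for every sufficiently large integer $b$ there exist strongly isospectral closed hyperbolic $3$-manifolds $M_1,\dots,M_n$, forming a Sunada family, such that
\[
H_1(M_j,\Z)\cong \Z^b\oplus A_j\qquad\text{for all }j.
\]
\end{theorem}

Some condition on $b$ is needed, because the regulators in \eqref{eq:CM} are equal to $1$ when $b=0$. Up to a common summand, this is the only way in which the Betti number constrains the torsion.

\begin{theorem}\label{thm:betti}
Let $A_1,\dots,A_n$ be finite abelian groups, and let $b\ge 0$. The following are equivalent:
\begin{enumerate}
\item there exist a finite abelian group $C$ and strongly isospectral closed hyperbolic $3$-manifolds $M_1,\dots,M_n$ with $H_1(M_j,\Z)\cong\Z^b\oplus A_j\oplus C$ for all $j$;
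\item $b\ge 1$, or all the $A_j$ have the same order.
\end{enumerate}
\end{theorem}

The families in \cite{BP1,BP2} are unramified, and Theorem \ref{thm:main} cannot be proved with such families. Write $\rk_2A=\dim_{\F_2}A/2A$. Ruberman \cite{Ruberman} showed that the parity of $\rk_2H_1(M_j,\Z)_{\tors}$ is constant in an unramified Sunada family of $3$-manifolds. We find a second obstruction, and prove that in two cases there are no others.

\begin{theorem}\label{thm:unram}
Say that a list of finite abelian groups $A_1,\dots,A_n$ is \emph{unramified} if there is an unramified Sunada family of closed hyperbolic $3$-manifolds with $H_1(M_j,\Z)_{\tors}\cong A_j$ for all $j$.
\begin{enumerate}
\item If two groups in an unramified list have odd order, then their orders are congruent modulo $4$.
\item A list of groups of even order is unramified if and only if the numbers $\rk_2A_j$ all have the same parity.
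\item For a prime $p$, the list $0,\ \Z/p$ is unramified if and only if $p\equiv1\pmod 4$.
\end{enumerate}
\end{theorem}

Ruberman's argument rests on the congruence
\[
\tfrac32\eta(M)-\CS(M)\equiv\tfrac12\rk_2H_1(M,\Z)_{\tors}\pmod{\Z}
\]
of \cite{APS2}, and he asks at the end of \cite{Ruberman} whether the Chern--Simons invariant $\CS(M)\in\R/\Z$ is a spectral invariant. The members of a Sunada family have the same $\eta$-invariant. Applying Theorem \ref{thm:main} to $0$ and $\Z/2$ therefore gives a negative answer, even if operators that detect the orientation are allowed.

\begin{corollary}
There exist strongly isospectral closed oriented hyperbolic $3$-manifolds with equal $\eta$-invariants whose Chern--Simons invariants differ by $\frac12$.
\end{corollary}

We turn to regulators. By \eqref{eq:CM}, the quotient of the squared regulators of strongly isospectral $3$-manifolds is rational. No further restriction holds, even in the simplest case.

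\begin{proposition}\label{prop:anyreg}
For all positive rational numbers $r_1,\dots,r_n$ there is an unramified Sunada family of closed hyperbolic $3$-manifolds with first Betti number $1$ such that $\Reg_1(M_i)^2/\Reg_1(M_j)^2=r_i/r_j$ for all $i$, $j$.
\end{proposition}

Let $X\to Y$ be a $G$-covering of closed oriented Riemannian $d$-manifolds, and let $\Theta=\sum_jn_jU_j$ be a $G$-relation. By \cite[Theorem 1.7]{BP1}, the module $H_{d-1}(X,\Z)$ determines the $p$-part of $\prod_j\Reg_{d-1}(X/U_j)^{2n_j}$, provided that $p$ divides none of the orders $\#U_j^{\mathrm{ab}}$. It does so through the regulator constant $\cC_\Theta$ of \cite{DD}, which we recall in Section \ref{sec:reg}. The hypothesis on $p$ disappears once $X$ is punctured.

\begin{theorem}\label{thm:reg}
Let $X\to Y$ and $\Theta$ be as above, and let $F\subset X$ be a fibre. Then
\[
\prod_j\Reg_{d-1}(X/U_j)^{2n_j}=\cC_\Theta\bigl(H_{d-1}(X\smallsetminus F,\Z)\oplus\Z\bigr).
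\]
\end{theorem}

Theorem \ref{thm:alldegrees} gives a formula in every degree. Example \ref{ex:torus} shows that the modules $H_i(X,\Z)$ do not determine the regulator quotients, which answers the question in \cite[Remark 3.14]{BP1}.

Some problems remain open. We do not know whether one can take $C=0$ in Theorem \ref{thm:betti}, and Theorem \ref{thm:unram} does not decide all lists that contain a group of odd order. Our method also gives no reason for the manifolds to be arithmetic, as those of \cite{BP1} are.

The paper is organised as follows. Section \ref{sec:hecke} turns lattices with an action of Hecke operators into Hermitian matrices over $\Z[G]$, and Section \ref{sec:calc} constructs the lattices that we need. In Section \ref{sec:surgery} we realise the matrices by equivariant surgery, a tool that was used for rational homology in \cite{CL,BP2}. We let the surgery curves cross the fixed axes of involutions, and this is what avoids the obstructions of Theorem \ref{thm:unram}. The results on torsion are proved in Section \ref{sec:torsion}, and Theorem \ref{thm:reg} in Section \ref{sec:reg}. Section \ref{sec:examples} contains two examples.

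Unless we say otherwise, manifolds are smooth, closed, connected, and oriented, and group actions on them are smooth, faithful, and orientation preserving. A \emph{lattice} is a free abelian group $K$ of finite rank with a non-degenerate symmetric bilinear form $(\cdot,\cdot)\colon K\times K\to\Z$. It is \emph{even} if $(v,v)$ is always even. Its \emph{discriminant group} $\disc K$ is the cokernel of $K\to\Hom(K,\Z)$. We write $\langle c\rangle$ for the lattice with Gram matrix $(c)$, and $J$ for any matrix all of whose entries are $1$.

\section{$G$-relations and Hecke lattices}\label{sec:hecke}
Fix a Gassmann family $\cG=(G;U_1,\dots,U_n)$.

\begin{notation}
Let $L_j=\Z[G/U_j]$, let $x_j\in L_j$ be the trivial coset, and let $\langle\cdot,\cdot\rangle$ be the form for which the cosets are orthonormal. All $L_j$ have the same character, and in particular the same rank, which we call $e$. Let $I$ be the set of involutions of $G$ that have no fixed point on $G/U_j$. It does not depend on $j$.

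Put $\cH_{ij}=\Hom_G(L_i,L_j)$. Evaluation at $x_i$ identifies $\cH_{ij}$ with $L_j^{U_i}$. A basis is given by the Hecke operators $T_D$ for $D\in U_i\backslash G/U_j$, where $T_Dx_i$ is the sum of the cosets contained in $D$. The adjoint of $T_D$ is $T_D^*=T_{D^{-1}}$.

A matrix $B$ over $\Z[G]$ with $r$ rows and $s$ columns defines maps $B_j\colon L_j^s\to L_j^r$. Let $B^*$ be obtained by transposing $B$ and replacing every $g\in G$ by $g^{-1}$. Then $(B^*)_j$ is the adjoint of $B_j$. The rank of $B_j$ does not depend on $j$.
\end{notation}

\begin{definition}
A matrix $B=B^*$ is \emph{even} if its diagonal entries are $\Z$-linear combinations of the elements $g+g^{-1}$ with $g\in G$. It is \emph{admissible} if they are $\Z$-linear combinations of these and of the elements of $I\cup\{1\}$.
\end{definition}

\begin{definition}
A \emph{Hecke lattice} $K$ for $\cG$ consists of lattices $K_1,\dots,K_n$ and additive maps $\cH_{ij}\to\Hom(K_i,K_j)$ that respect identities and composition and satisfy $(\phi v,w)=(v,\phi^*w)$.

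A double coset $D\in U_j\backslash G/U_j$ is \emph{odd} for $K$ if $D=D^{-1}$ and $(T_Dv,v)$ is odd for some $v\in K_j$. We call $K$ \emph{even} if there are no odd double cosets, and \emph{admissible} if every odd double coset meets $I\cup\{1\}$.
\end{definition}

Modules over Hecke operators are a form of cohomological Mackey functors \cite{Yoshida}, and such modules with pairings are used in \cite{BP3} to study regulators. We will go in the opposite direction, from the algebra to the manifolds. The first step is the following.

\begin{proposition}\label{prop:key}
Let $K$ be an admissible, respectively even, Hecke lattice. Then there is an admissible, respectively even, matrix $B$ such that $(\coker B_j)_{\tors}\cong\disc K_j$ for all $j$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_s$ be the union of bases of $K_1,\dots,K_n$, with $v_\alpha\in K_{i(\alpha)}$. We first choose an $s\times s$ matrix $P=P^*$ over $\Z[G]$ such that, for every $D\in U_{i(\alpha)}\backslash G/U_{i(\beta)}$, the coefficients in $P_{\alpha\beta}$ of the elements of $D$ add up to $(T_Dv_\alpha,v_\beta)$.

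Since $(T_Dv_\alpha,v_\beta)=(T_{D^{-1}}v_\beta,v_\alpha)$, we may choose $P_{\alpha\beta}$ for $\alpha<\beta$ and put $P_{\beta\alpha}=P_{\alpha\beta}^*$. The entry $P_{\alpha\alpha}$ is a sum of the following terms, where $g$ denotes an element of $D$ and $k=(T_Dv_\alpha,v_\alpha)$. A pair $D\neq D^{-1}$ contributes $k(g+g^{-1})$. If $D=D^{-1}$ and $k$ is even, then $D$ contributes $\frac k2(g+g^{-1})$. If $D=D^{-1}$ and $k$ is odd, then we take $g\in I\cup\{1\}$, and $D$ contributes $kg$. Thus $P$ is admissible, respectively even. By construction,
\begin{equation}\label{eq:P}
\langle\theta x_{i(\alpha)},P_{\alpha\beta}x_{i(\beta)}\rangle=(\theta v_\alpha,v_\beta)\qquad\text{for all }\theta\in\cH_{i(\alpha)i(\beta)}.
\end{equation}

Let $F_j=\bigoplus_\alpha L_j^{U_{i(\alpha)}}\subset L_j^s$. Every $y\in F_j$ has the form $(\phi_\alpha x_{i(\alpha)})_\alpha$ for unique $\phi_\alpha\in\cH_{i(\alpha)j}$, and $\pi(y)=\sum_\alpha\phi_\alpha v_\alpha$ defines a surjection $\pi\colon F_j\to K_j$. If $y'=(\psi_\beta x_{i(\beta)})_\beta$, then \eqref{eq:P} gives
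\[
\langle y,P_jy'\rangle=\sum_{\alpha,\beta}\langle\psi_\beta^*\phi_\alpha x_{i(\alpha)},P_{\alpha\beta}x_{i(\beta)}\rangle
=\sum_{\alpha,\beta}(\psi_\beta^*\phi_\alpha v_\alpha,v_\beta)=(\pi y,\pi y').
\]
So the form defined by $P_j$ on $F_j$ is the orthogonal sum of $K_j$ and a zero form.

Let $Q$ be the matrix with one row for each pair $(\alpha,u)$ with $u\in U_{i(\alpha)}$, that row having $u-1$ in column $\alpha$ and $0$ elsewhere. Let $r$ be the number of rows. Then $\ker Q_j=F_j$. If $Q_jy$ is divisible by a prime $\ell$, then each $y_\alpha$ is constant modulo $\ell$ on the orbits of $U_{i(\alpha)}$, so that $y\in F_j+\ell L_j^s$. Hence $\coker Q_j$ is torsion-free. We claim that
\[
B=\begin{pmatrix}P&Q^*\\Q&0\end{pmatrix}
\]
has the required property.

Write $L_j^s=F_j\oplus F'$. Then $Q_j$ maps $F'$ isomorphically onto a direct summand of the unimodular lattice $L_j^r$. So $L_j^r=F''\oplus F'''$, where $F''$ pairs perfectly with $Q_jF'$ and $F'''$ is orthogonal to $Q_jF'$. Consider the form defined by $B_j$. The summand $F'''$ lies in its radical. The summand $F''$ is isotropic, orthogonal to $F_j$, and dual to $F'$, so $F'\oplus F''$ is unimodular. By adding elements of $F''$ to the vectors in a basis of $F_j$, we make them orthogonal to $F'\oplus F''$ without changing their Gram matrix. The form is therefore the orthogonal sum of $K_j$, a unimodular lattice, and a zero form.
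\end{proof}

Orthogonal sums of admissible Hecke lattices are admissible, and likewise for even ones. If $\cG'=(G';U_1',\dots,U_n')$ is a second Gassmann family, then so is $\cG\times\cG'=(G\times G';U_1\times U_1',\dots,U_n\times U_n')$. Its Hecke operators are $T_{D\times D'}=T_D\otimes T_{D'}$.

\begin{lemma}\label{lem:tensor}
If $K$ and $K'$ are admissible Hecke lattices for $\cG$ and $\cG'$, then the lattices $K_j\otimes K_j'$ form an admissible Hecke lattice for $\cG\times\cG'$.
\end{lemma}

\begin{proof}
Only admissibility needs an argument. For self-adjoint $T$, the map $v\mapsto(Tv,v)\bmod2$ is additive. So if $D\times D'$ is odd, then this is detected by a pure tensor, and both $D$ and $D'$ are odd. Each therefore contains an element that is trivial or an involution without fixed points, and then so does $D\times D'$.
\end{proof}

\section{Some Hecke lattice calculations}\label{sec:calc}
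We start from the relations of \cite[Examples 2.5 and 2.6]{BP1}; see also \cite{deSmit}. For each prime $p$ we define a group $G_p$ acting transitively on a set $\Omega$, a point stabiliser $U$, a central involution $t$, and a homomorphism $\epsilon\colon G_p\to\Z/2$.
\begin{itemize}
\item For odd $p$, let $G_p$ and $\Omega$ be the quotients of $\GL_2(\F_p)$ and of $\F_p^2\smallsetminus\{0\}$ by the square scalars. Let $U$ be the stabiliser of the class of $(1,0)$, let $t$ be the class of a non-square scalar, and let $\epsilon(g)=0$ if and only if $\det g$ is a square.
\item Let $G_2$ be the group of bijections $x\mapsto ax+b$ of $\Omega=\Z/8$. Let $U$ be the stabiliser of $0$, let $t$ be translation by $4$, and let $\epsilon(g)=0$ if and only if $a=\pm1$.
\end{itemize}
In both cases $\sigma(g)=gt^{\epsilon(g)}$ is an automorphism of order $2$ that fixes $t$. With $U'=\sigma(U)$, the relation in question is $U-U'$. The involution $t$ has no fixed points on $\Omega$. Moreover, $G_p$ has a subgroup $R_p$ that acts simply transitively on $\Omega$, and hence also on $G_p/U'$: take the image of $\F_{p^2}^\times$, respectively the group of translations.

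\begin{lemma}\label{lem:basic}
Consider the Gassmann family $(G_p;U,U')$.
\begin{enumerate}
\item The groups $L_j^{G_p}$ with the form $\frac1e\langle\cdot,\cdot\rangle$ constitute an admissible Hecke lattice $(\langle1\rangle,\langle1\rangle)$.
\item The groups $\{y\in L_j^U: ty=-y\}$ with the form $\frac12\langle\cdot,\cdot\rangle$ constitute an admissible Hecke lattice $(\langle1\rangle,\langle p\rangle)$.
\end{enumerate}
Each of these groups is generated by a vector with entries in $\{0,\pm1\}$.
\end{lemma}

\begin{proof}
Both collections are stable under $G_p$-homomorphisms.

(1) The generator is the sum of all cosets, and $T_D\in\cH_{jj}$ multiplies it by $\#D/\#U=\#(D\cap R_p)$. If $D$ is odd, then inversion has a fixed point on $D\cap R_p$, and this lies in $I\cup\{1\}$.

(2) There is one basis vector $\sum_{x\in O}(x-tx)$ for each pair of distinct $U$-orbits $O$, $tO$. Through $\sigma$, the $U$-orbits on $G_p/U'$ correspond to the $U'$-orbits on $\Omega$.

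For odd $p$, the group $U$ fixes two points of $\Omega$, which $t$ exchanges, and is transitive on the others. The group $U'$ is the image of the upper triangular matrices with square lower right entry. Its orbits consist of the classes of the vectors whose second coordinate is zero, a non-zero square, or a non-square. The last two have size $p$ and are exchanged by $t$. For $p=2$, the orbits of $U$ are $\{0\}$, $\{4\}$, $\{2,6\}$, $\{1,3,5,7\}$, and those of $U'$ are $\{0,4\}$, $\{2,6\}$, $\{1,7\}$, $\{3,5\}$. So the lattices are $\langle1\rangle$ and $\langle p\rangle$ in both cases.

These lists also show that every $D\in U\backslash G_p/U$ other than $U$ and $tU$ satisfies $tD=D$. Then $T_D$ kills every $y$ with $ty=-y$. Hence an odd double coset of $U$ contains $1$ or $t$. Applying $\sigma$ to the double cosets gives the same conclusion for $U'$.
\end{proof}

\begin{notation}\label{not:GN}
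Let $N=p_1\cdots p_r>1$, with primes $p_k$ that need not be distinct. For $1\le i\le n$ and $1\le k\le r$, consider the Gassmann family with group $G_{p_k}$ whose $i$-th subgroup is $U'$ and whose other $n-1$ subgroups are $U$. Let $\cG_N=(G;U_1,\dots,U_n)$ be the product of these $nr$ families.

The product $R$ of the groups $R_{p_k}$ over all factors acts simply transitively on every $G/U_j$. The automorphisms $\sigma$ of the factors generate a group $\Sigma\cong(\Z/2)^{nr}$ of automorphisms of $G$. It preserves the character of $L_j$, and hence the set $I$, and all the $U_j$ lie in one $\Sigma$-orbit.
\end{notation}

\begin{proposition}\label{prop:rankone}
Let $c_1,\dots,c_n$ be positive divisors of $N$, and consider $\cG_N$. There are a subgroup $H\le G$, a character $\psi\colon H\to\{\pm1\}$, and an integer $\kappa\ge2$ with the following properties.
\begin{enumerate}
\item The group $\{y\in L_j: hy=\psi(h)y\text{ for all }h\in H\}$ is generated by a vector $w_j$ with exactly $\kappa c_j$ non-zero entries, all equal to $\pm1$.
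\item With the form $\frac1\kappa\langle\cdot,\cdot\rangle$, these groups constitute an admissible Hecke lattice $(\langle c_1\rangle,\dots,\langle c_n\rangle)$.
\item For $i\ne j$ we have $\cH_{ij}w_i\subset c_i\Z w_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $c_i=\prod_{k\in S_i}p_k$. In the factor of $\cG_N$ indexed by $(i,k)$, use the Hecke lattice of Lemma \ref{lem:basic}(2) if $k\in S_i$, and that of Lemma \ref{lem:basic}(1) otherwise. Each is cut out by a sign character of a subgroup, namely of $U\times\langle t\rangle$ or of $G_{p_k}$. By Lemma \ref{lem:tensor}, their tensor product satisfies (1) and (2).

Now let $k\in S_i$ and $j\neq i$, and let $w$, $w'$ generate the $i$-th and the $j$-th lattice in the factor $(i,k)$. If $\phi w=\lambda w'$, then $\lambda=(\phi w,w')=(w,\phi^*w')\in p_k\Z$. Taking tensor products gives (3).
\end{proof}

The next two results are needed only for Theorem \ref{thm:unram}.

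\begin{proposition}\label{prop:evenorder}
Let $A_1,\dots,A_n$ be finite abelian groups of even order such that all $\rk_2A_j$ have the same parity. Then for all sufficiently divisible $N$ there is an even Hecke lattice $K$ for $\cG_N$ with $\disc K_j\cong A_j$.
\end{proposition}

\begin{proof}
A group of positive even $2$-rank is a direct sum of two groups of odd $2$-rank, so we may assume that all $\rk_2A_j$ are odd.

The lattice with Gram matrix $\left(\begin{smallmatrix}2u&uv\\uv&0\end{smallmatrix}\right)$ is even, and is a hyperbolic plane over $\Q$. Let $k\ge0$. The discriminant group is $\Z/p^a\oplus\Z/p^{a+2k}$ if $p$ is odd, $a\ge0$, and $(u,v)=(p^a,p^k)$, and also if $p=2$, $a\ge1$, and $(u,v)=(2^{a-1},2^{k+1})$. Split off as many such summands from $A_j$ as possible. At most one cyclic factor remains at each odd prime, and exactly one remains at $2$. So what is left is $\Z/2c_j=\disc\langle2c_j\rangle$ for some $c_j\ge1$. Adding unimodular hyperbolic planes, we obtain even lattices $K_j$ of a common rank with $\disc K_j\cong A_j$, each of which is over $\Q$ the sum of $\langle2c_j\rangle$ and a hyperbolic space.

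Scaling does not change a hyperbolic space. We may therefore regard all $K_j$ as subgroups of full rank in one rational quadratic space $(W,\beta)$, the form on $K_j$ being $c_j\beta$. Choose $m\ge1$ with $mK_i\subset K_j$ for all $i$, $j$, and apply Proposition \ref{prop:rankone} to $mc_1,\dots,mc_n$. For $\phi\in\cH_{ij}$ write $\phi w_i=\lambda(\phi)w_j$. Then $c_j\lambda(\phi)=c_i\lambda(\phi^*)$, and $m$ divides $\lambda(\phi)$ if $i\neq j$. Letting $\phi$ act as multiplication by $\lambda(\phi)$ thus makes $K$ a Hecke lattice. It is even, because $\cH_{jj}$ acts on the even lattice $K_j$ by integers.
\end{proof}

\begin{proposition}\label{prop:1mod4}
For every prime $p\equiv1\pmod4$ there is a Gassmann family with an even Hecke lattice $(K_1,K_2)$ such that $\disc K_1=0$ and $\disc K_2\cong\Z/p$.
\end{proposition}

\begin{proof}
Let $g\in G=\GL_2(\F_p)$ act on two copies of $\F_p^2\smallsetminus\{0\}$, on the first as $g$ and on the second as $g/\det g$. The latter matrix is conjugate to the inverse transpose of $g$, so the two actions have the same character.

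Let $[\lambda]$ be the permutation given by the scalar $\lambda\in\F_p^\times$, let $\Xi=\sum_\lambda[\lambda]$, and let $T\in\cH_{12}$ send $v$ to the formal sum of all $w$ with $\det(v,w)=1$. The Hecke operators in $\cH_{jj}$ are the $[\lambda]$ and $J-\Xi$. Those in $\cH_{12}$ are the $T[\lambda]$ and $J-T\Xi$. The multiples of $J$ form an ideal, and
\[
[\lambda]T=T[\lambda^{-1}],\qquad T^*T=TT^*=p+J-\Xi.
\]
Modulo $J$, these relations and their adjoints determine all compositions.

Put $\omega=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\gamma=p-\frac{p-1}2(1+\omega)$. Let $K_1=K_2=\Z^2$, with Gram matrices $\omega$ and $\omega\gamma=\frac{1-p}2+\frac{1+p}2\omega$. These lattices are even, with determinants $-1$ and $-p$. Let $J$, $T$, $T^*$ act as $0$, $1$, $\gamma$, and let $[\lambda]$ act as $1$ if $\lambda$ is a square and as $\omega$ otherwise. This respects the relations and adjoints, so it defines a Hecke lattice. The self-adjoint Hecke operators in $\cH_{jj}$ are $[\pm1]$, which act trivially, and $J-\Xi$, which acts as a matrix divisible by $2$. So $K$ is even.
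\end{proof}

\section{Equivariant surgery}\label{sec:surgery}
Let $\Gamma$ be a finite group, and let $I$ be a possibly empty set of involutions of $\Gamma$ that is stable under conjugation. A \emph{$(\Gamma,I)$-manifold} is a $3$-manifold with a $\Gamma$-action whose non-trivial point stabilisers are exactly the groups $\langle t\rangle$ with $t\in I$. We call an oriented framed link $k_1,\dots,k_s$ in it \emph{free} if the knots $gk_\alpha$, for $g\in\Gamma$ and $1\le\alpha\le s$, are pairwise disjoint. Every link can be made free by a small perturbation. Surgery on all translates of a free link yields another $(\Gamma,I)$-manifold.

For $I=\varnothing$, part (2) of the next lemma is due to Cooper and Long \cite{CL}; see \cite{BP2} for actions with fixed points.

\begin{lemma}\label{lem:base}
There exist
\begin{enumerate}
\item a $(\Gamma,I)$-manifold $X_0$ such that $\pi_1(X_0/U)$ is free for every subgroup $U$ disjoint from $I$;
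\item a $(\Gamma,I)$-manifold that is a rational homology sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Make a connected sum of $\#\Gamma$ copies of $S^1\times S^2$ into an orbifold whose singular locus is an unlink, with components indexed by $I$ and local groups of order $2$. Its orbifold fundamental group is the free product of a free group and of one copy of $\Z/2$ for each $t\in I$. Map the free group onto $\Gamma$, and each $\Z/2$ onto the corresponding $\langle t\rangle$. This map is injective on the local groups, so the associated cover $X_0$ is a $(\Gamma,I)$-manifold. The preimage of $U$ is torsion-free, and hence free by the Kurosh Subgroup Theorem.

(2) Choose a free link whose components span $H_1(X_0,\R)$. Let $E$ be the exterior of its $\Gamma$-orbit, and let $\mu_i$, $\lambda_i$ be the meridians and framing curves. The map $H_1(\partial E,\R)\to H_1(E,\R)$ is onto, and its kernel $\Lambda$ is Lagrangian for the intersection form. For $k\in\C$, let $V_k$ be the complex span of the classes $\lambda_i+k\mu_i$. For $k\in\Z$, filling along these curves gives a $(\Gamma,I)$-manifold. It is a rational homology sphere if $V_k\cap\Lambda_\C=0$, and this condition is the non-vanishing of a polynomial in $k$. It holds for $k=\sqrt{-1}$, because $z\cdot\bar z$ vanishes on $\Lambda_\C$ but not for any non-zero $z\in V_{\sqrt{-1}}$. So it holds for all but finitely many $k\in\Z$.
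\end{proof}

We return to the notation of Section \ref{sec:hecke}. The use of clasps to realise a Hermitian matrix, as in move (a) below, is classical \cite{Levine,Wall}.

\begin{theorem}\label{thm:surgery}
Let $(G;U_1,\dots,U_n)$ be a Gassmann family. Suppose either that $B$ is an admissible matrix and $X_0$ is a $(G,I)$-manifold, or that $B$ is an even matrix and $X_0$ is a $(G,\varnothing)$-manifold. Then there is a Sunada family of hyperbolic $3$-manifolds, unramified in the second case, with
\[
H_1(M_j,\Z)\cong H_1(X_0/U_j,\Z)\oplus\coker B_j\qquad\text{for all }j.
\]
\end{theorem}

\begin{proof}
\emph{The link.} Let $B$ have size $s$. For a free link $k_1,\dots,k_s$ in $X_0$ with null-homologous components and framing curves $k_\alpha'$, define a Hermitian matrix $\Lambda$ by
\[
\Lambda_{\alpha\beta}=\sum_{g\in G}\lk(k_\alpha,gk_\beta')\,g.
\]
We construct such a link with $\Lambda=B$. The coefficient of $1$ in $\Lambda_{\alpha\alpha}$ can be set at the end by the choice of framing, so we ignore it. Start with an unlink in a small ball that is disjoint from its translates, for which $\Lambda=0$. We use two moves, each performed simultaneously on all translates. Neither changes the homology classes of the components. Write $E_{\alpha\beta}$ for the matrix units.

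(a) Let $(g,\beta)\neq(1,\alpha)$. Push a finger of $k_\alpha$ along an arc in general position to $gk_\beta$, and make a clasp of either sign. This creates one clasp between $hk_\alpha$ and $hgk_\beta$ for each $h\in G$, so it adds $\pm(gE_{\alpha\beta}+g^{-1}E_{\beta\alpha})$ to $\Lambda$.

(b) In the first case of the theorem, let $t\in I$. Choose a small $t$-invariant ball around a fixed point of $t$. It is disjoint from the orbit of the link and from its own translates by $G\smallsetminus\langle t\rangle$, and it has coordinates in which $t(x,y,z)=(-x,-y,z)$. Push a finger of $k_\alpha$ into the ball, so that it runs along the arc $z\mapsto(z,\delta,z)$ for a small $\delta>0$. Then $tk_\alpha$ runs along $z\mapsto(-z,-\delta,z)$. Now move the middle of the first arc in the $y$-direction until its $y$-coordinate is $-\delta$. The knots $k_\alpha$ and $tk_\alpha$ cross each other exactly once, transversally at the origin. This adds $\pm tE_{\alpha\alpha}$ to $\Lambda$. Since (a) can add $\pm2tE_{\alpha\alpha}$, both signs are available.

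These moves produce every admissible matrix, and (a) alone produces every even one. Let $X_1$ be the result of surgery on all translates of a link with $\Lambda=B$.

\emph{The homology.} The group $U_j$ is disjoint from $I$, so it acts freely on $X_0$ and $X_1$. Let $\pi\colon X_0\to X_0/U_j$ be the covering map. Then $X_1/U_j$ is obtained from $X_0/U_j$ by surgery on the null-homologous knots $\pi(g^{-1}k_\alpha)$, which are indexed by $\alpha$ and by $gU_j\in G/U_j$. Their linking matrix is $B_j$, because
\[
\lk\bigl(\pi(g^{-1}k_\alpha),\pi(h^{-1}k_\beta')\bigr)=\sum_{u\in U_j}\lk(k_\alpha,guh^{-1}k_\beta')=\langle gx_j,B_{\alpha\beta}hx_j\rangle.
\]
Inclusion and intersection with Seifert surfaces identify the first homology of the exterior of these knots with $H_1(X_0/U_j,\Z)\oplus L_j^s$. The framing curves map to $0$ in the first summand and to the columns of $B_j$ in the second. Hence $X_1/U_j$ has the stated homology.

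\emph{The metric.} By \cite[Theorem A]{AKMR}, every closed $3$-manifold with an action of a finite group is equivariantly homology cobordant to a hyperbolic $3$-manifold on which the group acts by isometries, through a cobordism that is a product near the singular set. Let $W$ be such a cobordism from $X_1$ to a hyperbolic manifold $X$. A subgroup that acts freely on $X_1$ acts freely on $W$. So the chain complexes of $(W,X_1)$ and $(W,X)$ are bounded acyclic complexes of free $\Z[U_j]$-modules. They are therefore contractible, and remain acyclic after taking coinvariants. Thus $M_j=X/U_j$ has the same homology as $X_1/U_j$.
\end{proof}

\section{Torsion homology in Sunada families}\label{sec:torsion}

\subsection{Arbitrary torsion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N>1$ be a common multiple of the orders $\#A_j$, and use the family $\cG_N$. Write $A_j\cong\bigoplus_{k=1}^m\Z/c_{jk}$, allowing trivial summands so that $m$ does not depend on $j$. By Proposition \ref{prop:rankone}, there is an admissible Hecke lattice with $K_j=\bigoplus_k\langle c_{jk}\rangle$. Proposition \ref{prop:key} gives an admissible matrix $B$ with $(\coker B_j)_{\tors}\cong A_j$.

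The $1\times1$ matrices $(0)$ and $(\sum_{g\in R}g)$ are admissible. They act on $L_j$ as $0$ and $J$, with cokernels $\Z^e$ and $\Z^{e-1}$. Since $e$ and $e-1$ are coprime, adding such diagonal blocks to $B$ raises the rank of the cokernels by any sufficiently large amount, and does not change their torsion. Now apply Theorem \ref{thm:surgery} to the manifold of Lemma \ref{lem:base}(1).
\end{proof}

\subsection{Prescribed Betti number}
Fix $N>1$ and the family $\cG_N$. Let $\cF$ be the Grothendieck group of finite abelian groups under direct sum, and write $[c]$ for the class of $\Z/c$. Let $\bar\cF$ be the quotient of $\cF^n$ by the diagonal. For an admissible matrix $B$, let $\tau(B)\in\bar\cF$ be the class of the list of groups $(\coker B_j)_{\tors}$. Let $\cR$ be the set of all $\tau(B)$ for which $B$ is admissible and the $B_j$ are injective.

\begin{lemma}\label{lem:R}
The set $\cR$ is a subgroup of $\bar\cF$. For every $a\ge1$, every $c\mid N$, and every $i$, it contains the element with $[ac]-[a]-[c]$ in position $i$ and $0$ elsewhere.
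\end{lemma}

\begin{proof}
Block sums show that $\cR$ is closed under addition. For $\sigma\in\Sigma$, the matrix $\sigma(B)$ is admissible, and it acts on $L_j$ as $B$ acts on $\Z[G/\sigma^{-1}(U_j)]$. In particular it acts injectively if $B$ does. The $U_j$ lie in one $\Sigma$-orbit, so $\sum_{\sigma\in\Sigma}\tau(\sigma(B))=0$. Hence $\cR$ is a group.

By Propositions \ref{prop:rankone} and \ref{prop:key}, there is an admissible $B$ with $B_j\neq0$ such that $(\coker B_j)_{\tors}$ is $\Z/c$ for $j=i$ and $0$ otherwise. Smith normal forms show that the element in the statement is $\tau(aB)-\tau(B)$. Let $m$ be a large power of $\#G$. Then $B_j+m$ and $aB_j+m$ are injective, so it suffices to prove that
\begin{equation}\label{eq:perturb}
\tau(aB)-\tau(B)=\tau(aB+m)-\tau(B+m).
\end{equation}

We check this one prime $\ell$ at a time. If $\ell\nmid\#G$, then the $G$-modules $L_j\otimes\Z_\ell$ are isomorphic \cite[Lemma 2.7]{BP1}, and the $\ell$-parts of all four terms vanish.

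Let $\ell\mid\#G$, and let $S$ be $B_j$ or $aB_j$. In a $\Z$-basis that extends a basis of $\ker B_j$, the form defined by $S+m$ has a Gram matrix
\[
\begin{pmatrix}mP_1&mP_2\\mP_2^{\mathsf T}&S'+mP_3\end{pmatrix}.
\]
Here $P_1$ is the Gram matrix of $\langle\cdot,\cdot\rangle$ on $\ker B_j$, the matrix $S'$ is non-singular with cokernel $(\coker S)_{\tors}$, and none of $P_1$, $P_2$, $P_3$, $S'$ depends on $m$. Work over $\Z_\ell$, where $m$ is close to $0$. The block $S'+mP_3$ is $S'$ times an invertible matrix, and $m(S'+mP_3)^{-1}$ is close to $0$. So we can clear the off-diagonal blocks. This replaces $mP_1$ by
\[
mP_1\bigl(1-P_1^{-1}P_2\,m(S'+mP_3)^{-1}P_2^{\mathsf T}\bigr),
\]
which is $mP_1$ times an invertible matrix. Thus $\coker(S+m)$ has the same $\ell$-part as $(\coker S)_{\tors}\oplus\coker(mP_1)$. The last summand is the same for both choices of $S$, and \eqref{eq:perturb} follows.
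\end{proof}

\begin{lemma}\label{lem:corank}
Let $r_1,\dots,r_n$ be positive divisors of $N$. There are an even matrix $B$, an integer $a\ge1$, and a finite abelian group $C_1$ such that $\coker B_j\cong\Z\oplus\Z/ar_j\oplus C_1$ for all $j$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:rankone} with $c_j=N/r_j$. Let $B$ be the $1\times1$ matrix with entry $2\kappa N\sum_{h\in H}(1-\psi(h)h)$, and put $m=2\kappa N\#H$. Then $B_j$ is $m$ times the orthogonal projection onto $w_j^\perp$. Put $s=\kappa c_j\ge2$. After changing the signs of some basis vectors, $B_j$ is the block sum of the scalar matrix $m$ of size $e-s$ and the matrix $\frac ms(s-J)$ of size $s$. The Smith normal form of $s-J$ has diagonal $1,s,\dots,s,0$. Therefore
\[
\coker B_j\cong\Z\oplus\Z/(m/s)\oplus(\Z/m)^{e-2},
\]
and $m/s=2\#H\cdot r_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
Equation \eqref{eq:CM} shows that (1) implies (2). Assume (2), put $r_j=\#A_j$, and let $N>1$ be a common multiple of the $r_j$. Let $\xi\in\bar\cF$ be the class of $(A_1,\dots,A_n)$. By Lemma \ref{lem:R}, for every $a\ge1$ we have
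\[
\xi\equiv([r_j])_j\equiv([ar_j])_j\pmod{\cR}.
\]
If $b=0$, then the $r_j$ are equal, so $\xi\in\cR$. If $b\ge1$, take the block sum of the matrix of Lemma \ref{lem:corank} for $r_1,\dots,r_n$ and of $b-1$ copies of the one for $1,\dots,1$. Its class is congruent to $\xi$ modulo $\cR$. In both cases we obtain an admissible $B$ with $\tau(B)=\xi$ whose cokernels have rank $b$.

Thus there are finite abelian groups $C'$ and $C''$ with $(\coker B_j)_{\tors}\oplus C'\cong A_j\oplus C''$ for all $j$. Adding to $B$ a diagonal integer matrix with cokernel $C'$ adds $(C')^e$ to every cokernel. So we may assume that $C'=0$.

By Lemma \ref{lem:base}(2), there is a $(G\rtimes\Sigma,I)$-manifold $X_0$ that is a rational homology sphere. The $U_j$ are conjugate in $G\rtimes\Sigma$, so the $X_0/U_j$ are diffeomorphic rational homology spheres. Theorem \ref{thm:surgery} now gives (1), with $C=C''\oplus H_1(X_0/U_1,\Z)$.
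\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anyreg}]
After scaling, we may assume that the $r_j$ are integers dividing some $N>1$. Apply Theorem \ref{thm:surgery} to the even matrix of Lemma \ref{lem:corank} and to a rational homology sphere with a free action of $G\rtimes\Sigma$. The resulting manifolds have first Betti number $1$, and the orders of their torsion subgroups are proportional to the $r_j$. Now use \eqref{eq:CM}.
\end{proof}

\subsection{Unramified families}
Our obstruction follows the strategy of \cite{Ruberman}, with the Dirac operator in place of the Chern--Simons invariant. The proof recovers Ruberman's parity condition along the way.

\begin{proposition}\label{prop:obstruction}
Let $M_1$, $M_2$ be an unramified Sunada family of $3$-manifolds, and put $A_j=H_1(M_j,\Z)_{\tors}$. Then $\rk_2A_1\equiv\rk_2A_2\pmod2$. If both groups have odd order, then $\#A_1\equiv\#A_2\pmod4$.
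\end{proposition}

\begin{proof}
Write $M_j=X/U_j$. Choose a spin structure on the $3$-manifold $X/G$, and pull it back to $X$ and the $M_j$. Then $G$ acts on the spinors of $X$, and Sunada's argument shows that the Dirac operators of $M_1$ and $M_2$ have the same spectrum. So do the odd signature operators.

By \cite{Kaplan}, $M_j$ is the spin boundary of a compact spin $4$-manifold $W_j$ obtained by attaching $2$-handles to a ball. The intersection form of $W_j$ is even, with cokernel $H_1(M_j,\Z)$. Its quotient by the radical is an even lattice $K_j$ with $\disc K_j\cong A_j$. Give $W_j$ a metric that is a product near the boundary. The index theorems of \cite[\S4]{APS1} state that
\[
\sign K_j=\frac13\int_{W_j}p_1-\eta(M_j),\qquad
-\frac1{24}\int_{W_j}p_1-\frac{h(M_j)+\eta_D(M_j)}2\in\Z,
\]
where $h$ and $\eta_D$ are the dimension of the kernel and the $\eta$-invariant of the Dirac operator. Hence $\sign K_j\equiv-\eta-4(h+\eta_D)\pmod8$, and so $\sign K_1\equiv\sign K_2\pmod8$.

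Let $K$ be any even lattice, of rank $k$. Its form is alternating modulo $2$, so $\rk_2\disc K\equiv k\equiv\sign K\pmod2$. This gives the first assertion. If $\det K$ is odd, then $K\otimes\Z_2$ is an orthogonal sum of even unimodular planes, each of determinant $-1$ modulo $4$. So $\det K\equiv(-1)^{k/2}\pmod4$. Since $\det K$ has sign $(-1)^{(k-\sign K)/2}$, we get $\#\disc K\equiv(-1)^{(\sign K)/2}\pmod4$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unram}]
Proposition \ref{prop:obstruction} gives (1), and the necessity of the conditions in (2) and (3). For sufficiency, apply Proposition \ref{prop:key} to the even Hecke lattices of Propositions \ref{prop:evenorder} and \ref{prop:1mod4}. Then apply Theorem \ref{thm:surgery} to the $(G,\varnothing)$-manifold of Lemma \ref{lem:base}(1).
\end{proof}

\section{Regulators in relations}\label{sec:reg}
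Let $\Theta=\sum_jn_jU_j$ be a $G$-relation, and let $A$ be a $\Z[G]$-module that is free of finite rank over $\Z$. Its \emph{regulator constant} is
\[
\cC_\Theta(A)=\prod_j\det\Bigl(\tfrac1{\#U_j}\langle\cdot,\cdot\rangle\Bigm|A^{U_j}\Bigr)^{n_j},
\]
where $\langle\cdot,\cdot\rangle$ is a $G$-invariant inner product on $A\otimes\R$. It does not depend on the inner product \cite[Theorem 2.17]{DD}. It is multiplicative in direct sums, and the standard inner product shows that $\cC_\Theta(\Z[G])=1$.

Let $X\to Y$ be a $G$-covering of Riemannian $d$-manifolds. Lift a triangulation of $Y$ to $X$, and let $Z^i\subset C^i$ be the modules of integral cocycles and cochains of $X$, with $Z^{-1}=C^{-1}=0$.

\begin{theorem}\label{thm:alldegrees}
For every $i\ge0$ we have
\[
\prod_j\bigl(\Reg_i(X/U_j)\cdot\#H_{i-1}(X/U_j,\Z)_{\tors}\bigr)^{-2n_j}=\cC_\Theta(Z^i\oplus Z^{i-1}).
\]
\end{theorem}

\begin{proof}
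Let $\alpha$ be a diagonalisable endomorphism of a finite-dimensional $\R[G]$-module $V$, and let $\det'$ denote the product of the non-zero eigenvalues. Each eigenspace $V'$ satisfies $\sum_jn_j\dim(V')^{U_j}=0$, so
\begin{equation}\label{eq:artin}
\prod_j{\det}'(\alpha\mid V^{U_j})^{n_j}=1.
\end{equation}

Give $C^i$ the inner product for which the simplices are orthonormal. For $U\le G$, the cochains of $X/U$ with their analogous inner product are $(C^i)^U$ with $\frac1{\#U}\langle\cdot,\cdot\rangle$. Let $z_i(U)$ be the covolume of $(Z^i)^U$. Let $\Delta(U)^2=\det'(\delta^*\delta\mid(C^{i-1}\otimes\R)^U)$, where $\delta$ is the coboundary map.

Since $(C^{i-1})^U$ has covolume $1$, its quotient by $(Z^{i-1})^U$ has covolume $1/z_{i-1}(U)$. So the group of $i$-coboundaries of $X/U$ has covolume $\Delta(U)/z_{i-1}(U)$. Its index in its saturation is $\#H^i(X/U,\Z)_{\tors}=\#H_{i-1}(X/U,\Z)_{\tors}$. Hence the image of $H^i(X/U,\Z)$ in $H^i(X/U,\R)$ has covolume
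\begin{equation}\label{eq:covol}
z_i(U)\,z_{i-1}(U)\cdot\#H_{i-1}(X/U,\Z)_{\tors}\big/\Delta(U)
\end{equation}
for the inner product induced from the cochains. For the inner product induced from harmonic forms, its covolume is $\Reg_i(X/U)^{-1}$.

Both inner products on $H^i(X/U,\R)=H^i(X,\R)^U$ are $\frac1{\#U}$ times the restrictions of the corresponding $G$-invariant inner products on $H^i(X,\R)$. These differ by a positive self-adjoint $G$-automorphism. So by \eqref{eq:artin}, the two covolumes have the same product over $\Theta$. By \eqref{eq:artin} again, the factors $\Delta(U_j)$ in \eqref{eq:covol} cancel in that product. Finally, $\prod_jz_i(U_j)^{2n_j}=\cC_\Theta(Z^i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
By Poincar\'e duality, $\Reg_{d-1}=\Reg_1^{-1}$. So by Theorem \ref{thm:alldegrees}, the left hand side is $\cC_\Theta(Z^1\oplus\Z)$. Choose the triangulation so that $F$ consists of vertices. Then there is an exact sequence
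\[
0\to C^0(X,F)\to Z^1\to H^1(X,F;\Z)\to0
\]
of $\Z$-free $\Z[G]$-modules. Its first term is free over $\Z[G]$, so the dual sequence splits, and hence so does the sequence itself. Therefore $\cC_\Theta(Z^1)=\cC_\Theta(H^1(X,F;\Z))$. Lefschetz duality identifies this module with $H_{d-1}(X\smallsetminus F,\Z)$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
We give an explicit matrix for the pair $0$, $\Z/p$. Take the family $(G_p;U,U')$ of Section \ref{sec:calc}, let $Q$ be the column with entries $u-1$ for $u\in U$, and put
\[
B=\begin{pmatrix}1-t&Q^*\\Q&0\end{pmatrix}.
\]
As in the proof of Proposition \ref{prop:key}, the torsion of $\coker B_j$ is computed by the form $\langle y,(1-t)y'\rangle$ on $L_j^U$. The sums over $t$-stable $U$-orbits lie in its radical. The remaining two orbits give the Gram matrix $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ for $j=1$, and $p$ times this matrix for $j=2$. So the torsion subgroups are $0$ and $\Z/p$.

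The surgery link needs a single move of type (b), to produce the coefficient of $t$. By Proposition \ref{prop:obstruction}, no construction with a free action gives this pair if $p=2$ or $p\equiv3\pmod4$.
\end{example}

\begin{example}\label{ex:torus}
Let $p$ be a prime and $G=(\Z/p)^2$. Then $\Theta=1-\sum_CC+pG$ is a $G$-relation, where $C$ runs over the $p+1$ subgroups of order $p$. Let $X=\R^2/\Z^2\times S^3\times S^3$. We consider two free isometric actions of $G$ on $X$: by translations on the torus, and by multiplication by $p$-th roots of unity on the two spheres. In both, every element is isotopic to the identity, so the $G$-modules $H_i(X,\Z)$ are the same.

The harmonic $1$-forms on $X/U$ are spanned by $dx$ and $dy$, which are orthogonal and have squared norm $\vol(X/U)$. Their period lattice in $\R^2$ has covolume $1/\#U$ for the first action and $1$ for the second, and $\Reg_1(X/U)$ is this covolume divided by $\vol(X/U)$. The two values of $\prod_j\Reg_1(X/U_j)^{n_j}$ therefore differ by the factor
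\[
\prod_j(\#U_j)^{-n_j}=p^{1-p}\ne1.
\]
So regulator quotients are not determined by the $G$-module structure of the integral homology of $X$, and the fibre $F$ cannot be omitted from Theorem~\ref{thm:reg}.
\end{example}

\begin{thebibliography}{99}

\bibitem{APS1}
M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry. I, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{APS2}
M. F. Atiyah, V. K. Patodi and I. M. Singer, Spectral asymmetry and Riemannian geometry. II, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975), 405--432.

\bibitem{AKMR}
D. Auckly, H. J. Kim, P. Melvin and D. Ruberman, Equivariant hyperbolization of $3$-manifolds via homology cobordisms, arXiv:1804.03777.

\bibitem{BP1}
A. Bartel and A. Page, Torsion homology and regulators of isospectral manifolds, J. Topol. \textbf{9} (2016), 1237--1256.

\bibitem{BP2}
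A. Bartel and A. Page, Group representations in the homology of $3$-manifolds, Comment. Math. Helv. \textbf{94} (2019), 67--88.

\bibitem{BP3}
A. Bartel and A. Page, Vign\'eras orbifolds: isospectrality, regulators, and torsion homology, arXiv:2407.07240.

\bibitem{Berard}
P. B\'erard, Transplantation et isospectralit\'e. I, Math. Ann. \textbf{292} (1992), 547--559.

\bibitem{Cheeger}
J. Cheeger, Analytic torsion and the heat equation, Ann. of Math. \textbf{109} (1979), 259--322.

\bibitem{CL}
D. Cooper and D. D. Long, Free actions of finite groups on rational homology $3$-spheres, Topology Appl. \textbf{101} (2000), 143--148.

\bibitem{DD}
T. Dokchitser and V. Dokchitser, Regulator constants and the parity conjecture, Invent. Math. \textbf{178} (2009), 23--71.

\bibitem{Kac}
M. Kac, Can one hear the shape of a drum? Amer. Math. Monthly \textbf{73} (1966), 1--23.

\bibitem{Kaplan}
S. J. Kaplan, Constructing framed $4$-manifolds with given almost framed boundaries, Trans. Amer. Math. Soc. \textbf{254} (1979), 237--263.

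\bibitem{Levine}
J. Levine, A characterization of knot polynomials, Topology \textbf{4} (1965), 135--141.

\bibitem{Mueller}
W. M\"uller, Analytic torsion and R-torsion of Riemannian manifolds, Adv. Math. \textbf{28} (1978), 233--305.

\bibitem{Ruberman}
D. Ruberman, Isospectrality and $3$-manifold groups, Proc. Amer. Math. Soc. \textbf{129} (2001), 2467--2471; arXiv:math/9712234.

\bibitem{deSmit}
B. de Smit, Generating arithmetically equivalent number fields with elliptic curves, in: Algorithmic Number Theory, Lecture Notes in Computer Science \textbf{1423}, Springer (1998), 392--399.

\bibitem{Sunada}
T. Sunada, Riemannian coverings and isospectral manifolds, Ann. of Math. \textbf{121} (1985), 169--186.

\bibitem{Tenie}
A. Tenie, Strongly isospectral hyperbolic $3$-manifolds with nonisomorphic rational cohomology rings, arXiv:2111.11454.

\bibitem{Wall}
C. T. C. Wall, Surgery on Compact Manifolds, Academic Press (1970).

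\bibitem{Yoshida}
T. Yoshida, On $G$-functors. II. Hecke operators and $G$-functors, J. Math. Soc. Japan \textbf{35} (1983), 179--190.

\end{thebibliography}
\end{document}
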